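\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Strong solutions of one-dimensional equations]
{On strong solutions of one-dimensional It\^o's equations:
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for the strong solvability
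of one-dimensional nondegenerate It\^o equations with time independent
Borel diffusion coefficient and drift in $L_{1}$. The condition is that
an explicit variational integral, containing only the values of the
diffusion coefficient, has zero infimum. It also characterizes pathwise
uniqueness for driftless equations with an arbitrary continuous
coefficient. We derive an integral test which contains the classical
sufficient conditions, and we show that adding an independent Wiener
process to an equation can destroy its strong solvability.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d_{1}\geq1$. On a complete probability space with a
filtration $\{\cF_{t}\}$ of complete $\sigma$-fields take a
$d_{1}$-dimensional $\{\cF_{t}\}$-Wiener process $w_{t}$. For Borel
functions $\sigma=(\sigma^{k}):\bR\to\bR^{d_{1}}$, $b:\bR\to\bR$ and a
point $x_{0}\in\bR$ consider the scalar equation
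\begin{equation}\label{eq}
x_{t}=x_{0}+\int_{0}^{t}\sigma^{k}(x_{s})\,dw^{k}_{s}
+\int_{0}^{t}b(x_{s})\,ds,
\end{equation}
with summation over $k$. A solution is strong if it is adapted to the
completed filtration $\{\cF^{w}_{t}\}$ of $w$. When $\sigma$ is bounded
and nondegenerate and $b$ is summable, \eqref{eq} is solvable on a
suitable probability space and all its solutions have the same law. Our
purpose is to describe the coefficients for which these solutions are
strong.

The question goes back to T.~Yamada and S.~Watanabe \cite{YW}. They
proved pathwise uniqueness, and hence strong solvability, when $\sigma$
has a modulus of continuity $\omega$ with
$\int_{0}\omega^{-2}(r)\,dr=\infty$. S.~Nakao \cite{Na} proved it for
uniformly positive $\sigma$ of bounded variation, and J.-F.~Le Gall
\cite{LG} replaced bounded variation with the inequality
$|\sigma(x)-\sigma(y)|^{2}\leq|f(x)-f(y)|$ for an increasing $f$.
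Measurable drifts were treated by A.~Zvonkin \cite{Zv}, and coefficients
with half a derivative in $L_{2}$ by N.~Champagnat and P.-E.~Jabin
\cite{CJ}. In the opposite direction, M.~Barlow \cite{Ba} constructed
positive $\sigma$, H\"older continuous of any given order less than
$1/2$, for which there is no strong solution. For $d_{1}=2$, V.~Prokaj
\cite{Pr} discovered that Tanaka's equation becomes strongly solvable
when an independent Wiener process is added to it. This was extended to
coefficients of bounded variation in \cite{FIKP}.

A.~Veretennikov and N.~Krylov \cite{VK} found a condition which is both
necessary and sufficient, in any dimension. It requires that the
remainders of a Wiener chaos expansion, written through the transition
semigroup and its derivatives, tend to zero. In \cite{Kr21}, which is our
starting point, N.~Krylov verified it in dimension $d\geq3$ for
$\sigma_{x},b\in L_{d}$, and gave examples indicating that the power $d$
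cannot be lowered. For later sufficient conditions see \cite{RZ} and
\cite{Kr26}, and for recent counterexamples see \cite{HR} and \cite{LZ}.
As far as we know, no necessary and sufficient condition stated directly
in terms of the coefficients has been available, even for the equation
$dx_{t}=\sigma(x_{t})\,dw_{t}$ on the line with continuous positive
$\sigma$.

We give such a condition in dimension one. For $d_{1}=1$ it says that,
for every bounded interval $J$, the integral
$$
\int_{J^{2}}\Big[(u_{x}+v_{y})^{2}
+\big(\sigma^{2}(y)u_{y}+\sigma^{2}(x)v_{x}\big)^{2}
+|u_{x}v_{y}-u_{y}v_{x}|\Big]\,dxdy
$$
can be made arbitrarily small by smooth functions $u,v$ which differ from
$x-y$ by periodic ones. The drift plays no role. If the equation has an
additive noise component, the condition reduces to the vanishing of an
ordinary weighted Dirichlet capacity. The simplest test functions, those
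of $x-y$ alone, already give the nondegenerate time independent cases of
all the one-dimensional uniqueness theorems listed above.

Like \cite{VK} and \cite{Kr21}, we ask whether the chaos expansion
exhausts the variance of $x_{t}$. However, we do not estimate its terms.
We sum the expansion with weights $\rho^{n}$, which amounts to running two
solutions with $\rho$-correlated Wiener processes, a device known from the
theory of flows and noises (\cite{LR}, \cite{Ts}). The pair is a
nondegenerate diffusion in the plane, and in the plane the effective
covariance of a periodic nondivergence operator satisfies an exact minimum
principle. This principle is a counterpart of those of A.~Cherkaev and
L.~Gibiansky \cite{CG} and of A.~Fannjiang and G.~Papanicolaou \cite{FP}
for nonsymmetric conductivities. We then eliminate $\rho$ by a comparison
argument, which is a form of the optimality of the synchronous coupling on
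the line (cf.~\cite{BT}). The plane is essential for the method, and we
claim nothing for systems or for time dependent coefficients.

Here are two examples covered by our results. For $\beta\geq0$ and a
constant $c$ so large that the coefficient is positive, the equation
\begin{equation}\label{lac}
dx_{t}=\Big(c+\sum_{k\geq1}2^{-k/2}k^{\beta/2}
\cos(2\pi2^{k}x_{t})\Big)\,dw_{t}
\end{equation}
has a strong solution if and only if $\beta\leq1$. Also, there is a
continuous positive $\sigma$ such that the first of the equations
\begin{equation}\label{two}
dx_{t}=\sigma(x_{t})\,dw^{1}_{t},\qquad
dx_{t}=\sigma(x_{t})\,dw^{1}_{t}+c\,dw^{2}_{t}
\end{equation}
has a strong solution and the second has none, whatever $c\ne0$ is.

Our notation is as follows. Subscripts $x,y,s,r$ on functions denote
derivatives, $D\Phi$ is the matrix whose rows are the gradients of the
components of $\Phi$, and $D^{2}\chi$ is the Hessian. The transpose of $B$
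is $B^{*}$, and $I_{\Gamma}$ is an indicator. We put
$$
a=|\sigma|^{2},\qquad
|\xi\wedge\eta|^{2}=|\xi|^{2}|\eta|^{2}-(\xi\cdot\eta)^{2}
\quad(\xi,\eta\in\bR^{d_{1}}).
$$
For $2\times2$ matrices $A,B,C$, with $A$ symmetric and positive definite,
$$
(B,C)_{A}=\tr(BAC^{*}A^{-1}),\qquad \|B\|_{A}^{2}=(B,B)_{A}.
$$
Thus $\|B\|_{A}$ is the Hilbert--Schmidt norm of $A^{-1/2}BA^{1/2}$.
The letter $N$ stands for constants which may change from line to line.

\section{Main results}

Fix $\delta\in(0,1)$.

\begin{assumption}\label{as}
We have $b\in L_{1}(\bR)$ and, for all $x,y\in\bR$ and $\alpha\in[0,1]$,
\begin{equation}\label{nd}
\delta\leq|\alpha\sigma(x)+(1-\alpha)\sigma(y)|\leq\delta^{-1}.
\end{equation}
\end{assumption}

For $d_{1}=1$ condition \eqref{nd} means that $\sigma$ keeps its sign and
$\delta\leq|\sigma|\leq\delta^{-1}$. It also holds for every bounded
$\sigma$ with a nonzero constant component. Under Assumption \ref{as}
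there are only two possibilities (see Section \ref{sec loc}). Either for
every $x_{0}$ there is a strong solution and pathwise uniqueness holds,
or for every $x_{0}$ both properties fail. In the first case we call
\eqref{eq} \emph{strongly solvable}.

For a bounded open interval $J$ let $\cT(J)$ be the set of
$u\in C^{\infty}(\bR^{2})$ such that $u(x,y)-(x-y)$ has period $|J|$ in
each variable.

\begin{theorem}\label{th scalar}
Let $d_{1}=1$ and let Assumption \ref{as} hold. Then \eqref{eq} is
strongly solvable if and only if, for every bounded open interval $J$,
\begin{multline}\label{crit}
\inf_{u,v\in\cT(J)}\int_{J^{2}}\Big[(u_{x}+v_{y})^{2}
+\big(\sigma^{2}(y)u_{y}+\sigma^{2}(x)v_{x}\big)^{2}\\
+|u_{x}v_{y}-u_{y}v_{x}|\Big]\,dxdy=0.
\end{multline}
\end{theorem}

For continuous coefficients no nondegeneracy is needed.

\begin{corollary}\label{cor cont}
Let $d_{1}=1$, $b=0$, and let $\sigma$ be any continuous function. Then
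pathwise uniqueness holds for every $x_{0}$ if and only if $\sigma^{-2}$
is not summable in any neighborhood of any zero of $\sigma$, and
\eqref{crit} holds for every $J$ whose closure contains no zeros of
$\sigma$.
\end{corollary}

For arbitrary $d_{1}$ and $\rho\in[0,1)$ set
$$
A_{\rho}(x,y)=\begin{pmatrix}a(x)&\rho\,\sigma(x)\cdot\sigma(y)\\
\rho\,\sigma(x)\cdot\sigma(y)&a(y)\end{pmatrix},
$$
$$
\cC(J)=\inf_{\rho\in[0,1)}\ \inf_{\Phi\in\cT(J)^{2}}\
\frac{1}{|J|^{2}}\int_{J^{2}}\|D\Phi\|_{A_{\rho}}^{2}\,dxdy.
$$

\begin{theorem}\label{th general}
Under Assumption \ref{as}, equation \eqref{eq} is strongly solvable if
and only if $\cC(J)=0$ for every $J$.
\end{theorem}

The number $\cC(J)$ measures the part of the variance of the solution that
is not determined by $w$. The exact relation is in Theorem \ref{th link}.
Often $\cC(J)$ can be replaced with the simpler quantity
$$
\cD(J)=\inf_{u\in\cT(J)}\frac{1}{|J|^{2}}\int_{J^{2}}
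\big[(u_{x}+u_{y})^{2}+|\sigma(x)-\sigma(y)|^{2}u_{y}^{2}\big]\,dxdy.
$$

\begin{theorem}\label{th dir}
Let Assumption \ref{as} hold. If $\cD(J)=0$ for every $J$, then
\eqref{eq} is strongly solvable. The converse is true if, for a constant
$K$ and all $x,y$,
\begin{equation}\label{trans}
|\sigma(x)-\sigma(y)|\leq K|\sigma(x)\wedge\sigma(y)|,
\end{equation}
in particular, if one of the $\sigma^{k}$ is a nonzero constant.
\end{theorem}

\begin{theorem}\label{th test}
Let Assumption \ref{as} hold.

(i) Equation \eqref{eq} is strongly solvable if, for every $J$,
\begin{equation}\label{osg}
\int_{0}^{1}\Big(r+\int_{J}|\sigma(x+r)-\sigma(x)|^{2}\,dx\Big)^{-1}dr
=\infty .
\end{equation}

(ii) Let $\omega>0$ be a function on some $(0,r_{0}]$ such that
$\omega(r)$ and $r/\omega(r)$ increase and
$\omega(\theta r)\leq K\theta^{\kappa}\omega(r)$ for $\theta\in(0,1]$,
where $K,\kappa>0$. Suppose that
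\begin{equation}\label{homog}
K^{-1}\omega^{2}(r)\leq\frac{1}{|J|}\int_{J}
|\sigma(x+r)-\sigma(x)|^{2}\,dx\leq K\omega^{2}(r)
\end{equation}
whenever $r\leq r_{0}$ and $|J|\geq r/\omega(r)$. Then \eqref{eq} is
strongly solvable if and only if $\int_{0}^{r_{0}}\omega^{-2}(r)\,dr=\infty$.
\end{theorem}

By Theorem \ref{th dir}, if $\delta\leq\sigma\leq\delta^{-1}$ and the
second equation in \eqref{two} is strongly solvable, then so is the first.
The converse is false.

\begin{theorem}\label{th noise}
There is a continuous periodic function $\sigma>0$ such that the first
equation in \eqref{two} is strongly solvable, whereas the second has no
strong solution for any $c\ne0$ and any starting point.
\end{theorem}

\begin{remark}
The coefficients $\sigma$ and $(\sigma,c)$ have the same increments.
Hence no condition on $|\sigma(x)-\sigma(y)|$ alone can be necessary and
sufficient for all equations satisfying Assumption \ref{as}. In
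particular, $\cD(J)=0$ cannot replace \eqref{crit}.
\end{remark}

In Section \ref{sec loc} we reduce the problem to periodic $\sigma$ and
$b=0$. Section \ref{sec plane} contains the minimum principle, and
Section \ref{sec pair} connects it with strong solvability. Theorems
\ref{th scalar}, \ref{th general}, \ref{th dir} and Corollary
\ref{cor cont} follow in Section \ref{sec proofs}. The last two sections
are devoted to Theorems \ref{th test} and \ref{th noise}.

\section{Localization and removal of the drift}\label{sec loc}

Assumption \ref{as} is in force in this section. We first recall some
standard facts (see Section 5.5 of \cite{KS}). The scale function
$$
h(x)=\int_{0}^{x}\exp\Big(-2\int_{0}^{y}(b/a)(z)\,dz\Big)dy
$$
is bi-Lipschitz. It transforms \eqref{eq} into the equation with zero
drift and diffusion coefficient $\hat\sigma=(h'\sigma)\circ h^{-1}$, which
satisfies \eqref{nd} with another $\delta$. Hence solutions of \eqref{eq}
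exist, are unique in law, visit every point, and satisfy
\begin{equation}\label{occ}
E\int_{0}^{T}|f(x_{t})|\,dt\leq N\|f\|_{L_{1}},
\end{equation}
where $N$ depends only on $T$, $\|b\|_{L_{1}}$, and the upper and lower
bounds of $|\sigma|$.

By A.~Cherny's theorem \cite{Ch}, uniqueness in law implies uniqueness of
the joint law of $(x_{\cdot},w_{\cdot})$ and, together with the existence
of a strong solution, implies pathwise uniqueness. Conversely, pathwise
uniqueness makes every solution strong \cite{YW}. If pathwise uniqueness
fails for one starting point $z$, it fails for every $x_{0}$, because a
solution can be run until it hits $z$ and then continued in two ways. This
gives the alternative stated after Assumption \ref{as}.

We say that \emph{uniqueness holds in an open interval} $J$ if any two
processes, which start from the same point of $J$ and satisfy \eqref{eq}
with the same $w$ until one of them leaves $J$, coincide up to that time.
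This property depends only on the coefficients in $J$. It follows from
strong solvability, since both processes can then be continued to
solutions on $[0,\infty)$.

\begin{lemma}\label{lem rem}
Let $b=0$, let $Z\subset\bR$ be locally finite, and let uniqueness hold in
each component of $\bR\setminus Z$. Then \eqref{eq} is strongly solvable.
\end{lemma}

Proof. Let $x_{t},y_{t}$ be solutions with the same $w$ and $x_{0}$, and
let $L_{t}$ be the local time of $x_{t}-y_{t}$ at zero. Since
$E|x_{t}-y_{t}|=EL_{t}$, we need to show that $L=0$. Suppose that at a
rational time both processes are in the same component of
$\bR\setminus Z$. Until one of them leaves it, $L$ does not grow before
they meet, and they coincide after they meet. Hence $dL_{t}$ is carried by
$\{x_{t}=y_{t}\in Z\}$. After a shift it remains to prove that, for each
$T$,
\begin{equation}\label{atom}
E\int_{0}^{T}I_{x_{t}=0}\,dL_{t}=0.
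\end{equation}

\emph{Step 1.} Put $R=(x^{2}+y^{2})^{1/2}$, and let $R_{t}$ be its value
at $(x_{t},y_{t})$. It\^o's formula for $(R^{2}+\varepsilon)^{1/2}$ and
Fatou's lemma show that
$$
E\int_{0}^{T}I_{R_{t}>0}R_{t}^{-3}
|y_{t}\sigma(x_{t})-x_{t}\sigma(y_{t})|^{2}\,dt<\infty.
$$
If $xy<0$, then $|y\sigma(x)-x\sigma(y)|\geq\delta R$ by \eqref{nd}.
Therefore
$$
e(\eta):=E\int_{0}^{T}I_{x_{t}y_{t}<0,\,R_{t}<\eta}R_{t}^{-1}\,dt\to0
\quad\text{as }\eta\downarrow0.
$$

\emph{Step 2.} We claim that, for $0<\varepsilon<\eta$,
\begin{equation}\label{strip}
\frac1\varepsilon E\int_{0}^{T}
I_{x_{t}y_{t}<0,\ \min(|x_{t}|,|y_{t}|)<\varepsilon,\ R_{t}<\eta}\,dt
\leq N\eta+Ne(2\eta),
\end{equation}
where $N=N(\delta)$. The times when $R_{t}\leq2\varepsilon$ contribute at
most $2e(\eta)$. By symmetry it suffices to consider the times when
$x_{t}<0<y_{t}<\varepsilon$ and $R_{t}>2\varepsilon$, so that
$x_{t}^{-}\geq R_{t}/2$.

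Fix a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. Take a smooth $q$ which vanishes near
$(-\infty,0]$ and satisfies
$0\leq q''\leq\varepsilon^{-1}I_{(0,\varepsilon)}$, and set
$$
k(x,y)=(x^{-}/R)^{3}\zeta(R/\eta),\qquad H=q(y)k(x,y).
$$
Then $H\in C^{2}$ and $0\leq H\leq2\eta$. Since $0\leq q'\leq1$,
$|Dk|\leq N/R$, and $|D^{2}k|\leq N/R^{2}$, the drift of $H(x_{t},y_{t})$
is at least
$$
(1/2)a(y_{t})q''(y_{t})k(x_{t},y_{t})
-NR_{t}^{-1}I_{x_{t}y_{t}<0,\,R_{t}<2\eta}.
$$
We take expectations, let
$q''\uparrow\varepsilon^{-1}I_{(0,\varepsilon)}$, and obtain
\eqref{strip}.

\emph{Step 3.} Choose $c_{\pm}\in(0,N/\varepsilon]$ so that the function
$f$ defined by
$$
f(0)=0,\quad f'(0)=1,\quad
af''=g:=c_{-}I_{(-\varepsilon,0)}-c_{+}I_{(0,\varepsilon)}
$$
has $f'=0$ outside $(-\varepsilon,\varepsilon)$. Then $0\leq f'\leq1$.
The processes $\bar x_{t}=\max(x_{t},y_{t})$ and
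$\underline x_{t}=\min(x_{t},y_{t})$ satisfy \eqref{eq} with the
additional terms $L_{t}/2$ and $-L_{t}/2$, respectively. Thus, for
$\xi_{t}=f(\bar x_{t})-f(\underline x_{t})\in[0,2\varepsilon]$,
$$
d\xi_{t}=f'(x_{t})\,dL_{t}
+(1/2)[g(\bar x_{t})-g(\underline x_{t})]\,dt+\nu_{t}^{k}\,dw_{t}^{k},
$$
where $|\nu_{t}|\leq NI_{\min(|x_{t}|,|y_{t}|)<\varepsilon}$. The function
$g$ increases on $(-\infty,0)$ and on $(0,\infty)$. So, for almost all
$t$, the expression in brackets is at least
$-N\varepsilon^{-1}I_{x_{t}y_{t}<0,\,\min(|x_{t}|,|y_{t}|)<\varepsilon}$.

Apply It\^o's formula to $\xi_{t}\zeta(2R_{t}/\eta)$. By \eqref{occ} the
terms containing derivatives of $\zeta$ have expectations bounded by
$N(\eta,T,\delta)\varepsilon$. In view of \eqref{strip}, the left-hand
side of \eqref{atom} does not exceed
$N(\eta,T,\delta)\varepsilon+N\eta+Ne(2\eta)$. We let
$\varepsilon\downarrow0$ and then $\eta\downarrow0$. \qed

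\medskip

We will twice use the following approximation. If $\zeta_{n}$ are the
usual mollifiers, define $\bR^{d_{1}+1}$-valued functions
\begin{equation}\label{moll}
\sigma_{n}=\big(\sigma*\zeta_{n},\
(a*\zeta_{n}-|\sigma*\zeta_{n}|^{2}+1/n)^{1/2}\big).
\end{equation}
They are smooth with bounded derivatives,
$\delta^{2}\leq|\sigma_{n}|^{2}\leq\delta^{-2}+1$, and
$\sigma_{n}\to(\sigma,0)$ almost everywhere.

\begin{lemma}\label{lem drift}
Equation \eqref{eq} is strongly solvable if and only if it is strongly
solvable with $b$ replaced by zero.
\end{lemma}

Proof. Let the equation without drift be strongly solvable. First suppose
that $b=\sigma\cdot\beta$, where $\beta$ is an $\bR^{d_{1}}$-valued step
function with compact support. On an interval where $\beta$ is constant
the equation reads $dx_{t}=\sigma^{k}(x_{t})\,d(w^{k}_{t}+\beta^{k}t)$, so
uniqueness holds there by Girsanov's theorem. Lemma \ref{lem rem}, applied
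to $\hat\sigma$, gives strong solvability. Such drifts are dense in
$L_{1}$, because any $b$ equals $\sigma\cdot(b\sigma/a)$.

Now let $b$ be arbitrary, let $b'$ be a drift of the above type, and put
$\underline b=\min(b,b')$, $\bar b=\max(b,b')$. On some probability space
there are solutions $\underline x,x,x',\bar x$ of \eqref{eq} with drifts
$\underline b,b,b',\bar b$ and a common Wiener process, such that $x_{t}$
and $x'_{t}$ lie in $[\underline x_{t},\bar x_{t}]$. Indeed, for
\eqref{moll} and mollified drifts this is the classical comparison
theorem. The approximating solutions are tight, being uniformly
bi-Lipschitz images of martingales with bounded diffusion, and they
satisfy \eqref{occ} uniformly. This allows one to pass to the limit by
Skorokhod's method, as in Section 2.6 of \cite{Kr80}.

If $h$ is the scale function of $\underline b$ and
$\|b-b'\|_{L_{1}}\leq1$, then
\begin{align*}
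E|x_{t}-x'_{t}|&\leq NE[h(\bar x_{t})-h(\underline x_{t})]\\
&=NE\int_{0}^{t}\big(h'(\bar b-\underline b)\big)(\bar x_{s})\,ds
\leq N\|b-b'\|_{L_{1}},
\end{align*}
with $N$ independent of $b'$. Here $x'_{t}$ is $\cF^{w}_{t}$-measurable.
The distance in $L_{1}(\Omega)$ from $x_{t}$ to the
$\cF^{w}_{t}$-measurable variables depends only on the law of
$(x_{\cdot},w_{\cdot})$, which is unique. So this distance is zero, and
$x_{t}$ is strong.

Conversely, let \eqref{eq} be strongly solvable. Then so is the equation
with coefficients $(\hat\sigma,0)$ and, by the above, the one with
coefficients $(\hat\sigma,-(h'b)\circ h^{-1})$, where $h$ is the scale
function of $b$. The latter is the image under $h$ of the equation with
coefficients $(\sigma,0)$. \qed

\medskip

Let $\sigma_{J}$ be the $|J|$-periodic function equal to $\sigma$ on $J$
and at the left end of $J$. Lemma \ref{lem rem}, with $Z$ the set of
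endpoints of the periodic translates of $J$, yields the following.

\begin{corollary}\label{cor loc}
Let $b=0$. Uniqueness holds in $J$ if and only if the equation with
coefficient $\sigma_{J}$ is strongly solvable. Equation \eqref{eq} is
strongly solvable if and only if this is so for all $J$.
\end{corollary}

\section{A minimum principle for operators in the plane}\label{sec plane}

Here ``periodic'' means having period one in each of the two variables,
and $\langle f\rangle$ is the integral of $f$ over $(0,1)^{2}$. Let $A$ be
a periodic Borel symmetric $2\times2$ matrix whose eigenvalues are bounded
away from zero and infinity. Set
$$
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
[B,C]=\tr B\,\tr C-\tr(BC),
$$
so that $[B,B]=2\det B$. By a \emph{gradient} we mean a matrix field
$B+D\Psi$ with constant $B$ and periodic $\Psi\in W^{1}_{2}$. Integration
by parts shows that any two gradients satisfy
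\begin{equation}\label{null}
\langle[G,C]\rangle=[\langle G\rangle,\langle C\rangle].
\end{equation}

Call a periodic $\mu\in L_{2}$ an \emph{invariant density} if $\mu\geq0$,
$\langle\mu\rangle=1$, and $\langle\mu\tr(AD^{2}\chi)\rangle=0$ for all
periodic $\chi\in W^{2}_{2}$. For such $\mu$ there is a periodic
$\phi\in L_{2}$ with $\langle\phi\rangle=0$ such that
\begin{equation}\label{conf}
\phi\Id+\mu AS\quad\text{is a gradient.}
\end{equation}
Indeed, the rows of this matrix are curl free exactly when
$$
\phi_{x}=(\mu A^{12})_{x}+(\mu A^{22})_{y},\qquad
\phi_{y}=-(\mu A^{11})_{x}-(\mu A^{12})_{y}.
$$
The compatibility condition for this system is the invariance of $\mu$,
and Fourier series provide a solution in $L_{2}$.

The next lemma belongs to the classical two-dimensional theory. We include
its short proof.

\begin{lemma}\label{lem cell}
An invariant density $\mu$ exists, and $\bar A:=\langle\mu A\rangle$ does
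not depend on its choice. For each constant symmetric $H$ there is a
periodic $\chi\in W^{2}_{2}$ such that
\begin{equation}\label{cell}
\tr\big(A(H+D^{2}\chi)\big)=\tr(\bar AH).
\end{equation}
If smooth periodic $A_{n}$ with common ellipticity bounds converge to $A$
almost everywhere, then $\chi$ can be taken as a weak limit in $W^{2}_{2}$
of a subsequence of the corresponding $\chi_{n}$.
\end{lemma}

Proof. For smooth $A$ the existence of $\mu$ and $\chi$ follows from the
Fredholm alternative and the maximum principle. By \eqref{null} and
\eqref{conf},
$$
\langle\phi^{2}+\mu^{2}\det A\rangle=\det\bar A,
$$
which bounds $\mu$ in $L_{2}$. Next, for $G=H+D^{2}\chi$,
$$
\tr(AGAG)=(\tr\bar AH)^{2}-2\det A\,\det G .
$$
We divide by $\det A$, integrate, and use $\langle\det G\rangle=\det H$.
This bounds $D^{2}\chi$ in $L_{2}$. Both bounds depend only on $H$ and the
ellipticity, so we can pass to weak limits along a subsequence of $A_{n}$,
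normalizing $\langle\chi_{n}\rangle=0$. Finally, we multiply \eqref{cell}
by any invariant density $\mu'$ and integrate to get
$\tr(\langle\mu'A\rangle H)=\tr(\bar AH)$ for all $H$. \qed

\begin{theorem}\label{th min}
For every constant $2\times2$ matrix $B$,
$$
\min_{\Psi}\big\langle\|B+D\Psi\|_{A}^{2}\big\rangle=\|B\|_{\bar A}^{2},
$$
where the minimum is over periodic $\bR^{2}$-valued $\Psi\in W^{1}_{2}$.
\end{theorem}

Proof. We start with pointwise algebra. Let
$$
C_{+}=\alpha\Id+\beta AS,\qquad C_{-}=SH,\quad H=H^{*},\quad\tr(AH)=0.
$$
Then $AC_{+}^{*}A^{-1}=\alpha\Id-\beta AS=(\tr C_{+})\Id-C_{+}$. The
identity $SX+X^{*}S=(\tr X)S$ with $X=HA$ gives $AC_{-}^{*}A^{-1}=C_{-}$,
and also $\tr C_{-}=0$. Hence, for any matrix $G$,
\begin{equation}\label{alg}
(G,C_{+})_{A}=[G,C_{+}],\qquad(G,C_{-})_{A}=-[G,C_{-}].
\end{equation}
In particular, the matrices $C_{+}$ and $C_{-}$ form two orthogonal
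planes, which together span all $2\times2$ matrices.

Apply this to $\bar A$ and write $B=B_{+}+B_{-}$, where
$B_{+}=\alpha\Id+\beta\bar AS$, $B_{-}=SH$, and $\tr(\bar AH)=0$. With
$\phi$ from \eqref{conf} and $\chi$ from \eqref{cell} define
$$
C_{+}=(\alpha+\beta\phi)\Id+\beta\mu AS,\qquad C_{-}=S(H+D^{2}\chi).
$$
These are gradients with means $B_{+}$ and $B_{-}$, and at almost every
point they satisfy \eqref{alg}. By \eqref{null}, for every gradient $G$
with mean $B$,
\begin{align*}
\big\langle(G,C_{+}+C_{-})_{A}\big\rangle
&=\big\langle[G,C_{+}]-[G,C_{-}]\big\rangle\\
&=[B,B_{+}]-[B,B_{-}]=\|B\|_{\bar A}^{2}.
\end{align*}
For $G=C_{+}+C_{-}$ this says that the value $\|B\|^{2}_{\bar A}$ is
attained. For any other $G$ Cauchy's inequality now gives
$\langle\|G\|_{A}^{2}\rangle\geq\|B\|_{\bar A}^{2}$. \qed

\section{Solutions driven by correlated Wiener processes}\label{sec pair}

In this section $b=0$, $\sigma$ has period one, and instead of \eqref{nd}
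we only assume that $\delta\leq|\sigma|\leq\delta^{-1}$. We write $\cT$
and $\cC$ for $\cT((0,1))$ and $\cC((0,1))$, and set
$\bar a=(\int_{0}^{1}a^{-1}dx)^{-1}$.

Call a periodic Borel function $p(x,y)$ \emph{admissible} if the matrix
$$
A[p]=\begin{pmatrix}a(x)&p(x,y)\\p(x,y)&a(y)\end{pmatrix}
$$
is uniformly positive definite. There is a periodic $\chi(x)$ with
$a(1+\chi'')=\bar a$. Integrating this equation against an invariant
density, and doing the same in $y$, we see that both diagonal entries of
$\overline{A[p]}$ equal $\bar a$. Denote the off-diagonal entry by
$\bar p$.

Put $e_{\pm}=(1,\pm1)^{*}$. For $\Phi\in\cT^{2}$ we have
$\langle D\Phi\rangle=e_{+}e_{-}^{*}$. Since
\begin{equation}\label{rank}
\|\xi\eta^{*}\|_{A}^{2}=(\xi^{*}A^{-1}\xi)(\eta^{*}A\eta),
\end{equation}
Theorem \ref{th min} and the density of smooth functions give
\begin{equation}\label{Cp}
\cC[p]:=\inf_{\Phi\in\cT^{2}}\big\langle\|D\Phi\|^{2}_{A[p]}\big\rangle
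=4\,\frac{\bar a-\bar p}{\bar a+\bar p}.
\end{equation}
For $\rho\in[0,1)$ the function $p_{\rho}=\rho\,\sigma(x)\cdot\sigma(y)$
is admissible, and $A[p_{\rho}]=A_{\rho}$.

\begin{lemma}\label{lem comp}
Let $\rho\in[0,1)$.

(i) There is a periodic $\chi\in W^{2}_{2}$ such that $g=xy+\chi$
satisfies
$$
\tr(A_{\rho}D^{2}g)=2\bar p_{\rho},\qquad g_{xy}\geq0,
$$
\begin{equation}\label{mixed}
|\chi(x,y)-\chi(x,0)-\chi(0,y)+\chi(0,0)|\leq1.
\end{equation}

(ii) If $p$ is admissible and $p\leq p_{\rho}$, then
$\cC[p_{\rho}]\leq\cC[p]$.
\end{lemma}

Proof. (i) The equation for $g$ is \eqref{cell}. First let $\sigma$ be
smooth. Let $x_{t}(x)$ and $y_{t}(y)$ be the solutions starting from $x$
and $y$ and driven by $w$ and
\begin{equation}\label{wrho}
w^{\rho}=\rho w+\sqrt{1-\rho^{2}}\,w',
\end{equation}
respectively, where $w'$ is an independent copy of $w$. The pair has
diffusion matrix $A_{\rho}$, so that
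$$
g(x,y)=Ex_{t}(x)y_{t}(y)+E\chi(x_{t}(x),y_{t}(y))-\bar p_{\rho}t.
$$
By ergodicity on the torus, the second term has a limit as $t\to\infty$
which is independent of $(x,y)$. Hence the integral of $g_{xy}$ over
$(x,x')\times(y,y')$ equals
$$
\lim_{t\to\infty}E\big(x_{t}(x')-x_{t}(x)\big)\big(y_{t}(y')-y_{t}(y)\big).
$$
This is nonnegative because solutions increase with their starting points.
For general $\sigma$ we use \eqref{moll} and the last assertion of Lemma
\ref{lem cell}.

Since $\langle g_{xy}\rangle=1$, for $x,y\in[0,1]$ the integral of
$g_{xy}$ over $(0,x)\times(0,y)$ lies in $[0,1]$. So does $xy$. This
proves \eqref{mixed} in the unit square and, by periodicity, everywhere.

(ii) We have
$\tr(A[p]D^{2}g)=2\bar p_{\rho}+2(p-p_{\rho})g_{xy}\leq2\bar p_{\rho}$.
Integration against an invariant density of $A[p]$ yields
$\bar p\leq\bar p_{\rho}$, and we use \eqref{Cp}. \qed

\medskip

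Now let $x_{t}$ be a solution whose $\cF_{0}$-measurable initial value has
density $\bar a/a$ on $[0,1)$. This is the normalized speed measure, so
the fractional part of $x_{t}$ has the same law for all $t$, and
$Ex_{t}^{2}=Ex_{0}^{2}+\bar at$. Let $\cG_{t}$ be generated by $x_{0}$ and
$\cF^{w}_{t}$, and put
$$
V(t)=E|x_{t}-E(x_{t}\mid\cG_{t})|^{2}.
$$

\begin{theorem}\label{th link}
The function $\cC[p_{\rho}]$ decreases in $\rho\in[0,1)$, the limit
$\gamma=\lim_{t\to\infty}V(t)/(\bar at)$ exists, and
\begin{equation}\label{gamma}
\cC=\frac{4\gamma}{2-\gamma}.
\end{equation}
The equation is strongly solvable if and only if $\cC=0$.
\end{theorem}

Proof. By the Yamada--Watanabe construction (Section 5.3.D of \cite{KS})
there are solutions $x_{t}$ and $y_{t}$ on one filtered space which start
from the same $x_{0}$, are driven by $w$ and $w^{\rho}$, and are
conditionally independent given $(x_{0},w,w')$. Write
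$E(x_{t}\mid\cG_{t})=f(x_{0},w)$, and let $f_{n}$ be the component of $f$
in the $n$th Wiener chaos of $w$. Then
$$
Ex_{t}y_{t}=Ef(x_{0},w)f(x_{0},w^{\rho})=\sum_{n\geq0}\rho^{n}Ef_{n}^{2}.
$$
As $\rho\uparrow1$, this sum increases to $Ex_{t}^{2}-V(t)$.

The planar process $(x_{t},y_{t})$ is uniformly nondegenerate, so It\^o's
formula applies to functions which are locally in $W^{2}_{2}$ (Theorem
2.10.1 of \cite{Kr80}). For $g$ from Lemma \ref{lem comp} it gives
$Eg(x_{t},y_{t})=Eg(x_{0},x_{0})+\bar p_{\rho}t$. By stationarity,
$E\chi(x_{t},0)$ and $E\chi(0,y_{t})$ do not depend on $t$. Thus
\eqref{mixed} implies that
\begin{equation}\label{two2}
|Ex_{t}y_{t}-Ex_{0}^{2}-\bar p_{\rho}t|\leq2
\end{equation}
for all $t$ and $\rho$. We divide by $t$ and let $t\to\infty$ to see that
$\bar p_{\rho}$ increases in $\rho$. Call its limit $\bar p_{1}$. Letting
$\rho\uparrow1$ in \eqref{two2} we find
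$$
|V(t)-(\bar a-\bar p_{1})t|\leq2 .
$$
So $\gamma=1-\bar p_{1}/\bar a$, and \eqref{gamma} follows from
\eqref{Cp}.

If the equation is strongly solvable, then $V=0$ and $\cC=0$. To prove the
converse, note that
$E(x_{t}\mid\cG_{t})=x_{0}+\int_{0}^{t}E(\sigma^{k}(x_{s})\mid\cG_{s})
\,dw^{k}_{s}$, whence
$$
V(t)=\int_{0}^{t}\nu(s)\,ds,\qquad
\nu(s)=E|\sigma(x_{s})-E(\sigma(x_{s})\mid\cG_{s})|^{2}.
$$
The function $\nu$ increases. Indeed,
$$
\nu(t+s)\geq
E|\sigma(x_{t+s})-E(\sigma(x_{t+s})\mid\cF_{t}\vee\cG_{t+s})|^{2}=\nu(s).
$$
The equality holds because, given $\cF_{t}$, the pair
$(x_{t+\cdot},w_{t+\cdot}-w_{t})$ has the unique joint law of a solution
starting from $x_{t}$ and its Wiener process, and the fractional part of
$x_{t}$ is distributed as $x_{0}$. Consequently, $\gamma=0$ forces
$V\equiv0$. By conditioning on $x_{0}$ we obtain a strong solution for
almost every starting point in $[0,1)$. As explained in Section
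\ref{sec loc}, one starting point suffices. \qed

\section{Proof of Theorems \ref{th scalar}, \ref{th general}, and
\ref{th dir}}\label{sec proofs}

By Lemma \ref{lem drift} we may assume that $b=0$. When dealing with a
fixed $J$, we use translation and Brownian scaling to make $J=(0,1)$, and
we replace $\sigma$ with $\sigma_{J}$.

\medskip

\emph{Proof of Theorem \ref{th general}.} By Corollary \ref{cor loc} and
Theorem \ref{th link},
\begin{equation}\label{local}
\text{uniqueness holds in }J\quad\Longleftrightarrow\quad\cC(J)=0 .
\end{equation}
The theorem follows from the second assertion of Corollary \ref{cor loc}.
\qed

\medskip

\emph{Proof of Theorem \ref{th scalar}.} We may assume that $\sigma>0$.
For $\Phi=(u,v)\in\cT^{2}$ put
$$
\lambda=\frac{\sigma(y)}{\sigma(x)},\quad X=u_{x}+v_{y},\quad
Y=\lambda u_{y}+\lambda^{-1}v_{x},\quad\Delta=\det D\Phi .
$$
We are going to prove the exact formula
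\begin{equation}\label{exact}
\cC=\inf_{\Phi\in\cT^{2}}
\big\langle\max(X^{2}-2\Delta,\ Y^{2}+2\Delta)\big\rangle .
\end{equation}

For $\tau>0$ let $P_{\tau}$ be the symmetric matrix with unit diagonal and
off-diagonal entry $(1-\tau)/(1+\tau)$. If
\begin{equation}\label{ptau}
p=\sigma(x)\sigma(y)\frac{1-\tau}{1+\tau},\qquad
\Gamma=\operatorname{diag}(\sigma(x),\sigma(y)),
\end{equation}
then $A[p]=\Gamma P_{\tau}\Gamma$ and
$\|D\Phi\|_{A[p]}=\|M\|_{P_{\tau}}$, where
$$
M=\Gamma^{-1}(D\Phi)\Gamma
=\begin{pmatrix}u_{x}&\lambda u_{y}\\ \lambda^{-1}v_{x}&v_{y}\end{pmatrix}.
$$
The orthonormal basis $e_{\pm}/\sqrt2$ diagonalizes $P_{\tau}$. In terms
of the entries of $M$ in this basis,
\begin{equation}\label{Mtau}
\|M\|^{2}_{P_{\tau}}=M_{++}^{2}+M_{--}^{2}+\tau M_{+-}^{2}
+\tau^{-1}M_{-+}^{2}.
\end{equation}
Here $M_{++}=(X+Y)/2$, $M_{--}=(X-Y)/2$, and
$M_{+-}M_{-+}=(X^{2}-Y^{2})/4-\Delta$. So the infimum of \eqref{Mtau} over
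$\tau>0$ is
$$
\frac{X^{2}+Y^{2}}{2}+\Big|\frac{X^{2}-Y^{2}}{2}-2\Delta\Big|
=\max(X^{2}-2\Delta,\ Y^{2}+2\Delta).
$$
This shows that $\cC$ is not less than the right-hand side of
\eqref{exact}.

To prove the opposite inequality, fix $\Phi$ and $n\geq1$. Let
$\tau(x,y)$ be a periodic Borel function which minimizes \eqref{Mtau} over
$[1/n,n]$ at each point. Then $p$ from \eqref{ptau} is admissible, and
$p\leq p_{\rho}$ for $\rho=(n-1)/(n+1)$. By Lemma \ref{lem comp} (ii),
$$
\cC\leq\cC[p_{\rho}]\leq\cC[p]\leq
\Big\langle\min_{1/n\leq\tau\leq n}\|M\|^{2}_{P_{\tau}}\Big\rangle .
$$
Dominated convergence as $n\to\infty$ completes the proof of
\eqref{exact}.

The maximum in \eqref{exact} is at most $X^{2}+Y^{2}+2|\Delta|$, and it is
at least $(X^{2}+Y^{2})/2$ and at least $2|\Delta|$. Also
$\sigma(x)\sigma(y)Y=\sigma^{2}(y)u_{y}+\sigma^{2}(x)v_{x}$. Hence
\eqref{crit} is equivalent to $\cC(J)=0$, and Theorem \ref{th general}
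applies. \qed

\medskip

\emph{Proof of Corollary \ref{cor cont}.} By the Engelbert--Schmidt
theorems (Theorems 5.5.4 and 5.5.7 of \cite{KS}), solutions exist, and the
condition on the zeros is equivalent to uniqueness in law for all starting
points. It is therefore necessary, and under it every solution stays at
the first zero of $\sigma$ it reaches. Pathwise uniqueness then amounts to
uniqueness in every $J$ whose closure contains no zeros. For such $J$ the
function $\sigma_{J}$ satisfies \eqref{nd}, so by \eqref{local} and the
preceding proof uniqueness in $J$ is equivalent to \eqref{crit}. \qed

\medskip

\emph{Proof of Theorem \ref{th dir}.} Take $\varepsilon\in(0,1]$ and set
$$
m=|\sigma(x)-\sigma(y)|^{2}+\varepsilon,\qquad
p=\sigma(x)\cdot\sigma(y)-\delta^{4}m/5,\qquad
q=|\sigma(x)|\,|\sigma(y)|.
$$
By \eqref{nd},
$$
q+\sigma(x)\cdot\sigma(y)
=\frac{1}{2q}\big|\,|\sigma(y)|\sigma(x)+|\sigma(x)|\sigma(y)\big|^{2}
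\geq2\delta^{2}.
$$
Since $m\leq5\delta^{-2}$, we get $q+p\geq\delta^{2}$ and
$\det A[p]=(q+p)(q-p)\geq\delta^{6}m/5$. Thus $p$ is admissible, and
$$
e_{+}^{*}A[p]^{-1}e_{+}=\frac{a(x)+a(y)-2p}{\det A[p]}\leq N(\delta).
$$
Furthermore, $p\leq p_{\rho}$ for $\rho$ close to one, so that
$\cC\leq\cC[p]$ by Lemma \ref{lem comp} (ii). For $\Phi=(u,u)$ formula
\eqref{rank} gives
\begin{align*}
\|D\Phi\|^{2}_{A[p]}&\leq N\big(|\sigma(x)u_{x}+\sigma(y)u_{y}|^{2}
+m|u_{x}u_{y}|\big)\\
&\leq N\big((u_{x}+u_{y})^{2}+mu_{y}^{2}\big).
\end{align*}
We let $\varepsilon\downarrow0$ and conclude that
$\cC(J)\leq N(\delta)\cD(J)$.

Now assume \eqref{trans}. For every vector $\xi$ we have
$\xi^{*}A_{\rho}^{-1}\xi\geq(\xi^{1})^{2}/a(x)$. Applying this to the
columns of $(D\Phi)A_{\rho}^{1/2}$, where $\Phi=(u,v)$, we obtain
$$
\|D\Phi\|_{A_{\rho}}^{2}\geq\delta^{2}\rho|\eta|^{2},\qquad
\eta:=\sigma(x)u_{x}+\sigma(y)u_{y}.
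$$
Next,
$$
|\sigma(x)-\sigma(y)|\,|u_{y}|\leq K|\sigma(x)\wedge\eta|\leq N|\eta|,
$$
$$
\delta|u_{x}+u_{y}|\leq|\eta|+|\sigma(x)-\sigma(y)|\,|u_{y}|\leq N|\eta|.
$$
Since $\cC=\lim_{\rho\uparrow1}\cC[p_{\rho}]$, it follows that
$\cD(J)\leq N\cC(J)$. Finally, if $\sigma^{k}\equiv c\neq0$ for some $k$,
then $|\sigma(x)\wedge\sigma(y)|\geq|c|\,|\sigma(x)-\sigma(y)|$. \qed

\section{Proof of Theorem \ref{th test}}

(i) Let $J=(0,1)$ and
$m(r)=\int_{0}^{1}|\sigma_{J}(x+r)-\sigma_{J}(x)|^{2}dx$. This exceeds the
inner integral in \eqref{osg} by at most $Nr$, so that
$\int_{0}^{1}m^{-1}dr=\infty$. Take $u=-\phi(y-x)$, where $\phi'$ is
periodic with mean one. Then
$$
\cD(J)\leq\inf_{\phi}\int_{0}^{1}m(r)(\phi'(r))^{2}\,dr
=\Big(\int_{0}^{1}m^{-1}dr\Big)^{-1}=0,
$$
and Theorem \ref{th dir} applies.

(ii) If $\int_{0}\omega^{-2}dr=\infty$, then the series with terms
$2^{-k}\omega^{-2}(2^{-k})$ diverges. It still diverges after its terms
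are truncated at one. Hence $\int_{0}(r+\omega^{2})^{-1}dr=\infty$, and we
can use (i).

The converse is proved by an occupation time argument in the spirit of
\cite{Ba}. Suppose that $\int_{0}\omega^{-2}dr<\infty$ and that the
equation is strongly solvable. We may take $b=0$. Let $x_{t}$ and $y_{t}$
be the strong solutions from the same point driven by $w$ and by
$w^{\rho}$ from \eqref{wrho}, where $\rho\in[1/2,1)$, and put
$z_{t}=y_{t}-x_{t}$. The chaos expansion shows that $Ez_{t}^{2}\to0$ as
$\rho\uparrow1$. The quadratic variation of $z$ satisfies
$$
d\langle z\rangle_{t}\geq\big[(1/2)|\sigma(y_{t})-\sigma(x_{t})|^{2}
+2(1-\rho)\delta^{2}\big]dt,
$$
so $z$ spends no time at zero. We will show that, for small $r$ and with
$N$ independent of $r$ and $\rho$,
\begin{equation}\label{layer}
E\int_{0}^{1}I_{r\leq|z_{t}|\leq2r}\,dt\leq Nr\omega^{-2}(2r).
\end{equation}
Summation over dyadic $r$ then gives
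$E\int_{0}^{1}I_{|z_{t}|\leq\eta}\,dt\leq N\int_{0}^{\eta}\omega^{-2}dr$.
For small $\eta$ this contradicts the convergence $z_{t}\to0$.

By symmetry consider only $z_{t}\in[r,2r]$. Put $l=8r/\omega(2r)\geq r$,
and let $\theta\in(0,1)$ be chosen below. Define stopping times by
$\tau_{0}=0$ and
$$
\gamma_{i}=\inf\{t\geq\tau_{i-1}:z_{t}\in[r,2r]\},
$$
$$
\tau_{i}=\inf\{t\geq\gamma_{i}:|x_{t}-x_{\gamma_{i}}|=l\text{ or }
|z_{t}-z_{\gamma_{i}}|=\theta r\}.
$$
Fix $i$ and drop it from the notation. On $\{\gamma<\infty\}$ let $E'$ be
the conditional expectation given $\cF_{\gamma}$. Clearly,
$E'(\tau-\gamma)\leq Nl^{2}$. We claim that
\begin{equation}\label{qv}
E'(\langle z\rangle_{\tau}-\langle z\rangle_{\gamma})\geq r^{2}/N .
\end{equation}

This is obvious if $|z_{\tau}-z_{\gamma}|=\theta r$ with conditional
probability at least $1/2$. Otherwise $E'|x_{\tau}-x_{\gamma}|\geq l/2$.
By Tanaka's formula, the expected local time of $x$ on $[\gamma,\tau]$ is
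then at least $l/4$ at each point within $l/8$ of $x_{\gamma}$. From
\eqref{homog} we get
$$
E'\int_{\gamma}^{\tau}|\sigma(x_{t}+z_{\gamma})-\sigma(x_{t})|^{2}dt
\geq l^{2}\omega^{2}(r)/N_{1}.
$$
If $|\xi-\xi'|\leq\theta r$, then
$|\sigma(\xi)-\sigma(\xi')|\leq f(\xi)+f(\xi')$, where
$$
f^{2}(\xi)=\frac{1}{\theta r}\int_{-\theta r}^{\theta r}
|\sigma(\xi+s)-\sigma(\xi)|^{2}ds.
$$
The expected local times of $y_{t}$ and $x_{t}+z_{\gamma}$ on
$[\gamma,\tau]$ are at most $2l$, and they vanish outside an interval of
length $4l$. Hence, again by \eqref{homog},
$$
E'\int_{\gamma}^{\tau}|\sigma(y_{t})-\sigma(x_{t}+z_{\gamma})|^{2}dt
\leq N_{2}l^{2}\omega^{2}(\theta r).
$$
The constants $N_{1},N_{2}$ do not depend on $\theta$, and
$l\omega(r)\geq4r$. So \eqref{qv} holds if $\theta$ is small enough.

Let $n$ be the number of $i$ with $\gamma_{i}\leq1$. At most one of the
corresponding intervals $[\gamma_{i},\tau_{i}]$ extends beyond time one,
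and $|z_{t}|\leq3r$ on each of them. By \eqref{qv} and Tanaka's formula,
$$
r^{2}En\leq NE\int_{0}^{1}I_{|z_{t}|\leq3r}\,d\langle z\rangle_{t}+Nr^{2}
\leq NrE|z_{1}|+Nr^{2}\leq Nr.
$$
The expected time in $[r,2r]$ up to time one is therefore at most
$Nl^{2}En\leq Nl^{2}/r$, which is \eqref{layer}. \qed

\begin{remark}
The coefficient in \eqref{lac} satisfies the hypotheses of Theorem
\ref{th test} (ii) with $\omega^{2}(r)=r\ln^{\beta}(1/r)$. To see this,
choose $n$ with $2^{-n}\leq r/\omega(r)<2^{1-n}$. It suffices to check
\eqref{homog} on intervals of length $2^{-n}$. There the increments of the
terms with $k\geq n$ are orthogonal, and their total mean square
$2\sum_{k\geq n}2^{-k}k^{\beta}\sin^{2}(\pi2^{k}r)$ is comparable to
$\omega^{2}(r)$. The increment of the remaining sum is at most
$Nr2^{n/2}n^{\beta/2}=o(\omega(r))$.
\end{remark}

\section{Proof of Theorem \ref{th noise}}

We use the standard theorem on locally periodic homogenization (see
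\cite{Al}, \cite{BD}) in the following form. Let $f(z,z',B)$ be a positive
definite quadratic form in a matrix or a vector $B$, with coefficients
continuous and periodic in $z,z'\in\bR^{2}$. Define
$$
\bar f(z,B)=\min_{\Psi}\int_{(0,1)^{2}}f(z,z',B+D\Psi(z'))\,dz'.
$$
Then, as $n\to\infty$,
\begin{equation}\label{hom}
\min_{\Psi}\big\langle f(z,nz,B+D\Psi(z))\big\rangle\to
\min_{\Psi}\big\langle\bar f(z,B+D\Psi(z))\big\rangle ,
\end{equation}
where all minima are over periodic $\Psi\in W^{1}_{2}$.

To a continuous $1$-periodic function $U$ we assign the coefficient
$\sigma$ given by
$$
\sigma(h(s))=e^{U(s)},\qquad h(s)=\int_{0}^{s}e^{U(t)}\,dt .
$$
It is continuous and positive and has period $l=h(1)$. Let $J=(0,l)$. We
use the variables $x=h(s)$, $y=h(s')$, $r=s'-s$, and put
$F_{U}=U(s')-U(s)$. For $\alpha\in(0,1/10]$ let
$V_{\alpha}(s)=\alpha\sin2\pi s$, so that
\begin{equation}\label{FV}
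F_{V_{\alpha}}=2\alpha\sin(\pi r)\cos(2\pi s+\pi r).
\end{equation}
The example will be a lacunary sum of such waves. We will use the formula
\begin{equation}\label{harm}
\int_{0}^{1}\frac{dr}{c_{1}+c_{2}\sin^{2}\pi r}
=\frac{1}{\sqrt{c_{1}(c_{1}+c_{2})}}.
\end{equation}

We begin with the first equation in \eqref{two}. For $\tau\in(0,1]$ let
$\Lambda_{U}(\tau)=\cC[p_{\rho}]/4$, where $\rho=(1-\tau)/(1+\tau)$ and
$\sigma$ is rescaled to period one. By Theorem \ref{th link},
$\Lambda_{U}$ increases, and the equation is strongly solvable if and only
if $\Lambda_{U}(0+)=0$. In particular, $\Lambda_{U}(0+)=0$ for smooth $U$.
By \eqref{Cp} the matrix $\bar A_{\rho}$ is a multiple of
$P_{\Lambda_{U}(\tau)}$, with $P_{\tau}$ from Section \ref{sec proofs}.
Therefore, in the variables $(s,s')$, Theorem \ref{th min} says that, for
all $B$,
\begin{equation}\label{lam}
\min_{\Psi}\big\langle\|\Gamma_{U}(B+D\Psi)\|_{P_{\tau}}^{2}\big\rangle
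=\|B\|^{2}_{P_{\Lambda_{U}(\tau)}},
\end{equation}
where $\Gamma_{U}=\operatorname{diag}(e^{F_{U}/2},e^{-F_{U}/2})$. For
$B=e_{+}e_{-}^{*}$ the right-hand side is $4\Lambda_{U}(\tau)$. Set
$\tau_{i}=2^{-2^{i}}$, $i\geq0$.

\begin{lemma}\label{lem A}
(i) If $\sup|U-U'|^{2}\leq\tau\leq1$, then
$\Lambda_{U}(\tau)\leq N\Lambda_{U'}(\tau)$ with an absolute constant $N$.

(ii) If $U$ is smooth and $\eta>0$, then for all sufficiently large $n$
$$
\Lambda_{U+V_{\alpha}(n\cdot)}(\tau_{i})\leq\Lambda_{U}(\tau_{i-1})+\eta
\quad\text{for all }i\geq1.
$$
\end{lemma}

Proof. We have $\Gamma_{U}=\Gamma_{U-U'}\Gamma_{U'}$ and
\begin{equation}\label{ch}
\Gamma_{U}e_{\pm}=\cosh(F_{U}/2)e_{\pm}+\sinh(F_{U}/2)e_{\mp}.
\end{equation}
Under the hypothesis of (i), the matrix
$P_{\tau}^{-1/2}\Gamma_{U-U'}P_{\tau}^{1/2}$ is therefore bounded by an
absolute constant. So (i) follows from \eqref{lam}.

To prove (ii), write $V=V_{\alpha}$ and apply \eqref{hom} to
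$f=\|\Gamma_{V}(z')\Gamma_{U}(z)B\|^{2}_{P_{\tau}}$. By \eqref{lam},
$\bar f=\|\Gamma_{U}(z)B\|^{2}_{P_{\Lambda_{V}(\tau)}}$. We estimate
$\Lambda_{V}$ by using the test function $\phi(s-s')e_{+}$ in \eqref{lam},
where $\phi'$ is periodic with mean one. By \eqref{rank}, \eqref{ch},
\eqref{FV}, and \eqref{harm}, for $\tau\leq1/2$,
\begin{align*}
\Lambda_{V}(\tau)&\leq\inf_{\phi}\big\langle(\phi')^{2}
\big(\tau\cosh^{2}(F_{V}/2)+\sinh^{2}(F_{V}/2)\big)\big\rangle\\
&\leq\Big(\int_{0}^{1}\frac{dr}{\tau+(1/2)\sin^{2}\pi r}\Big)^{-1}
\leq\sqrt\tau .
\end{align*}
Thus, for each $i\geq1$,
$$
\lim_{n\to\infty}\Lambda_{U+V(n\cdot)}(\tau_{i})
=\Lambda_{U}(\Lambda_{V}(\tau_{i}))\leq\Lambda_{U}(\tau_{i-1}).
$$
Choose $i_{0}$ with $\Lambda_{U}(\tau_{i_{0}-1})\leq\eta/2$. For large $n$
the required inequality holds for $i\leq i_{0}$ with $\eta/2$ in place of
$\eta$. For $i>i_{0}$ it follows by monotonicity. \qed

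\medskip

For the second equation in \eqref{two} we use the variables $(s,r)$. Given
a periodic $k(s,r)\geq0$, let
$$
\cE(k)=\inf\langle u_{s}^{2}+ku_{r}^{2}\rangle,
$$
where the infimum is over $u\in W^{1}_{2}$ with periodic $u-r$. The
substitution $u\mapsto-l^{-1}u(h(s),h(s+r))$ shows that
\begin{equation}\label{ED}
\cE(F_{U}^{2})\leq N\cD(J),
\end{equation}
where $N$ depends only on $\sup|U|$.

\begin{lemma}\label{lem B}
Let $\alpha$ be sufficiently small, $\beta=\alpha^{3}$, and
$U_{n,n'}=U+V_{\alpha}(n\cdot)+V_{\beta}(n'\cdot)$. Then, for every $U$,
$$
\lim_{n\to\infty}\lim_{n'\to\infty}\cE(F_{U_{n,n'}}^{2}+\alpha^{90})
\geq(1-2\alpha)\cE(F_{U}^{2}+\alpha^{10}).
$$
\end{lemma}

Proof. For a continuous function $g>0$ on $\bR$ define
$T_{\alpha}g(z)=\cE(g(z+F_{V_{\alpha}}))$. This is again a continuous
positive function. The form
$\xi_{1}^{2}+g(z+F_{V_{\alpha}})\xi_{2}^{2}$ homogenizes to
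$\xi_{1}^{2}+T_{\alpha}g(z)\xi_{2}^{2}$. By \eqref{hom}, applied twice,
the repeated limit equals $\cE((T_{\alpha}T_{\beta}g)(F_{U}))$ with
$g(z)=z^{2}+\alpha^{90}$. The functional $\cE$ is monotone, and
$\cE(\theta k)\geq\theta\cE(k)$ for $\theta\in[0,1]$. So it suffices to
prove that
\begin{equation}\label{TT}
T_{\alpha}T_{\beta}g(z)\geq(1-2\alpha)(z^{2}+\alpha^{10}).
\end{equation}

If $(j_{1},j_{2})$ is a periodic divergence free field with
$\langle j_{2}\rangle=1$, then $\langle j_{1}u_{s}+j_{2}u_{r}\rangle=1$
for all admissible $u$. Hence
\begin{equation}\label{flow}
\cE(k)\geq\langle j_{1}^{2}+j_{2}^{2}/k\rangle^{-1}.
\end{equation}
For $k=g(z+F_{V_{\beta}})$ take
$$
\bar k(r)=\int_{0}^{1}k\,ds=g(z)+2\beta^{2}\sin^{2}\pi r,\quad
j_{2}=k/\bar k,\quad j_{1}=-\int_{0}^{s}(j_{2})_{r}\,ds.
$$
Since $|k_{r}|\leq4\pi\beta\sqrt k$, we have
$|j_{1}|\leq8\pi\beta\bar k^{-1/2}$. By \eqref{flow} and \eqref{harm},
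\begin{equation}\label{T1}
T_{\beta}g\geq(1+64\pi^{2}\beta^{2})^{-1}\sqrt{g(g+2\beta^{2})},
\end{equation}
and the same holds with $\alpha$ in place of $\beta$. It follows that
\begin{equation}\label{T2}
T_{\alpha}T_{\beta}g(z)\geq(1-N\alpha^{2})z^{2}.
\end{equation}

For small $\alpha$, \eqref{T1} also gives
$T_{\beta}g(z)\geq\beta\sqrt{g(z)}\geq\alpha^{7.5}|z|^{0.9}$. The
distribution of $\sin2\pi s'-\sin2\pi s$ on the unit square is the
convolution of two arcsine laws. Its density has compact support and
belongs to $L_{q}$ for every $q<\infty$. By H\"older's inequality,
$\langle|z+F_{V_{\alpha}}|^{-0.9}\rangle\leq N\alpha^{-0.9}$ for all $z$.
So \eqref{flow} with $j=(0,1)$ yields
\begin{equation}\label{T3}
T_{\alpha}T_{\beta}g\geq\alpha^{8.4}/N .
\end{equation}
We add \eqref{T2} and \eqref{T3} with weights $1-\alpha$ and $\alpha$ and
obtain \eqref{TT} for small $\alpha$. \qed

\medskip

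We can now build the coefficient. Fix $\varepsilon\leq1/10$ such that
Lemma \ref{lem B} applies to all $\alpha\leq\varepsilon$. Put
$\varepsilon_{k}=\varepsilon^{3^{k}}$ and
$$
U_{k}(s)=\sum_{0\leq j<k}\varepsilon_{j}\sin(2\pi n_{j}s),\qquad
\cE_{k}=\cE(F_{U_{k}}^{2}+\varepsilon_{k}^{10}).
$$
Then $\cE_{0}=\varepsilon^{10}$. By Lemmas \ref{lem A} (ii) and
\ref{lem B} we can choose integers $n_{0},n_{1},\dots$ one after another
so large that
\begin{equation}\label{c1}
\Lambda_{U_{k+1}}(\tau_{i})\leq\Lambda_{U_{k}}(\tau_{i-1})+2^{-k}
\quad\text{for all }k\geq0,\ i\geq1,
\end{equation}
\begin{equation}\label{c2}
\cE_{k+2}\geq(1-3\varepsilon_{k})\cE_{k}\quad\text{for all even }k.
\end{equation}
Let $U=\lim U_{k}$, and let $\sigma$ correspond to $U$.

Denote by $i(k)$ the largest $i$ with $2^{i}\leq3^{k}$. Then
$i(k)-k\to\infty$ and
$\sup|U-U_{k}|^{2}\leq4\varepsilon_{k}^{2}\leq\tau_{i(k)}$. By Lemma
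\ref{lem A} (i) and \eqref{c1}, for $k>j$,
$$
\Lambda_{U}(0+)\leq N\Lambda_{U_{k}}(\tau_{i(k)})
\leq N\Lambda_{U_{j}}(\tau_{i(k)-k+j})+N2^{1-j}.
$$
We let $k\to\infty$ and then $j\to\infty$ and find that
$\Lambda_{U}(0+)=0$. So the first equation in \eqref{two} is strongly
solvable.

On the other hand, by \eqref{c2}, every $u$ admissible for $\cE$ satisfies
$$
\langle u_{s}^{2}+F_{U}^{2}u_{r}^{2}\rangle
=\lim_{k\to\infty}\big\langle u_{s}^{2}
+(F_{U_{2k}}^{2}+\varepsilon_{2k}^{10})u_{r}^{2}\big\rangle
\geq\varepsilon^{10}\prod_{k\geq0}(1-3\varepsilon_{2k})>0.
$$
By \eqref{ED} we have $\cD(J)>0$. This quantity is the same for $\sigma$
and for $(\sigma,c)$. By Theorem \ref{th dir}, the second equation in
\eqref{two} is not strongly solvable for any $c\ne0$, and hence has no
strong solution from any starting point. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence},
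SIAM J. Math. Anal. 23 (1992), 1482--1518.

\bibitem{Ba} M.T. Barlow, \emph{One dimensional stochastic differential
equations with no strong solution}, J. London Math. Soc. (2) 26 (1982),
335--347.

\bibitem{BT} J. Bion-Nadal and D. Talay, \emph{On a Wasserstein-type
distance between solutions to stochastic differential equations}, Ann.
Appl. Probab. 29 (2019), 1609--1639.

\bibitem{BD} A. Braides and A. Defranceschi, ``Homogenization of multiple
integrals'', Oxford University Press, 1998.

\bibitem{CJ} N. Champagnat and P.-E. Jabin, \emph{Strong solutions to
stochastic differential equations with rough coefficients}, Ann. Probab.
46 (2018), 1498--1541.

\bibitem{CG} A.V. Cherkaev and L.V. Gibiansky, \emph{Variational
principles for complex conductivity, viscoelasticity, and similar problems
in media with complex moduli}, J. Math. Phys. 35 (1994), 127--145.

\bibitem{Ch} A.S. Cherny, \emph{On the uniqueness in law and the pathwise
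uniqueness for stochastic differential equations}, Theory Probab. Appl. 46
(2002), 406--419.

\bibitem{FP} A. Fannjiang and G. Papanicolaou, \emph{Convection enhanced
diffusion for periodic flows}, SIAM J. Appl. Math. 54 (1994), 333--408.

\bibitem{FIKP} E.R. Fernholz, T. Ichiba, I. Karatzas, and V. Prokaj,
\emph{Planar diffusions with rank-based characteristics and perturbed
Tanaka equations}, Probab. Theory Related Fields 156 (2013), 343--374.

\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{Sharp pathwise
nonuniqueness for additive SDEs}, arXiv:2604.23883.

\bibitem{KS} I. Karatzas and S.E. Shreve, ``Brownian motion and stochastic
calculus'', 2nd ed., Springer, 1991.

\bibitem{Kr80} N.V. Krylov, ``Controlled diffusion processes'', Springer,
1980.

\bibitem{Kr21} N.V. Krylov, \emph{On strong solutions of It\^o's equations
with $\sigma\in W^{1}_{d}$ and $b\in L_{d}$}, Ann. Probab. 49 (2021),
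3142--3167.

\bibitem{Kr26} N.V. Krylov, \emph{Stochastic It\^o equations and parabolic
second-order equations with singular drift}, arXiv:2605.03236.

\bibitem{LG} J.-F. Le Gall, \emph{Applications du temps local aux
\'equations diff\'erentielles stochastiques unidimensionnelles},
S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer,
1983, 15--31.

\bibitem{LR} Y. Le Jan and O. Raimond, \emph{Integration of Brownian
vector fields}, Ann. Probab. 30 (2002), 826--873.

\bibitem{LZ} D. Luo and G. Zhao, \emph{Strong solvability and its failure
for critical SDEs}, arXiv:2610.41128.

\bibitem{Na} S. Nakao, \emph{On the pathwise uniqueness of solutions of
one-dimensional stochastic differential equations}, Osaka J. Math. 9
(1972), 513--518.

\bibitem{Pr} V. Prokaj, \emph{The solution of the perturbed
Tanaka-equation is pathwise unique}, Ann. Probab. 41 (2013), 2376--2400.

\bibitem{RZ} M. R\"ockner and G. Zhao, \emph{SDEs with critical time
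dependent drifts: strong solutions}, arXiv:2103.05803.

\bibitem{Ts} B. Tsirelson, \emph{Nonclassical stochastic flows and
continuous products}, Probab. Surveys 1 (2004), 173--298.

\bibitem{VK} A.Yu. Veretennikov and N.V. Krylov, \emph{On explicit
formulas for solutions of stochastic equations}, Math. USSR Sb. 29 (1976),
239--256.

\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of
solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11
(1971), 155--167.

\bibitem{Zv} A.K. Zvonkin, \emph{A transformation of the phase space of a
diffusion process that removes the drift}, Math. USSR Sb. 22 (1974),
129--149.

\end{thebibliography}

\end{document}
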